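# A short proof of the Dragnev–Miña-Díaz theorem on Carleman polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragnev and Miña-Díaz extended Carleman's asymptotic formula for area-orthogonal polynomials to a maximal open set, and found the $n$th root growth of the polynomials at every interior point. We prove their theorem in full from the formulas of Cauchy and Green. A single Cauchy decomposition gives an exact integral formula for each polynomial, and a norm identity bounds its correction term. The proof uses no iteration, no Bergman kernel, no Faber polynomials and no earlier asymptotic result.

## 1. The theorem, earlier proofs, and what is new

Let $L$ be an analytic Jordan curve, with interior $G$ and exterior $\Omega\ni\infty$. Let $\mathbb D$ be the unit disk and $\mathbb T$ the unit circle. Curves are oriented counterclockwise, and "holomorphic on a set" means holomorphic in a neighborhood of it. For a domain $D$ put
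$$\langle f,F\rangle_D=\frac1\pi\int_D f\,\overline F\,dx\,dy,\qquad \|f\|_D^2=\langle f,f\rangle_D .$$
Let $p_n(z)=\lambda_nz^n+\cdots$, $\lambda_n>0$, be the orthonormal polynomials for $\langle\cdot,\cdot\rangle_G$.

Let $\psi(w)=cw+O(1)$, $c>0$, map $\{|w|>1\}$ conformally onto $\Omega$. Let $\rho\in[0,1)$ be the smallest number such that $\psi$ continues holomorphically and injectively to $\rho<|w|<\infty$. Let $\varphi$ map $G$ conformally onto $\mathbb D$. By reflection, $\varphi$ is holomorphic and injective on $\overline G$. Hence
$$h=\varphi\circ\psi$$
is holomorphic on $\rho<|w|\le1$ and maps $\mathbb T$ bijectively onto itself. Let $\mu\in[0,\rho]$ be the smallest number such that $h$ continues meromorphically to $\mu<|w|\le 1$.

For $z\in G$ consider the equation
$$h(w)=\varphi(z),\qquad \mu<|w|\le 1. \tag{1}$$
It has no solution on $\mathbb T$, and only finitely many in each annulus $t\le|w|\le1$ with $t>\mu$. Let $r(z)<1$ be the largest modulus of a solution, with $r(z)=\mu$ if there is none. Let $\Sigma_1$ be the set of $z\in G$ for which there is exactly one solution of largest modulus and this solution is simple. Denote that solution by $\Phi(z)$.

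**Theorem** (Dragnev and Miña-Díaz [2, Theorem 1]).

**(a)** *The set $\Sigma_1$ is open and $\Phi$ is holomorphic on it. For every compact $E\subset\Sigma_1$ there is $\delta\in(0,1)$ such that, uniformly on $E$,*
$$\frac{p_n(z)}{\sqrt{n+1}\,\Phi(z)^n}-\Phi'(z)=O(\delta^n).$$

**(b)** *For every $z\in G$,*
$$\limsup_{n\to\infty}|p_n(z)|^{1/n}=r(z).$$

### Earlier proofs

Carleman [1] proved the asymptotic formula on $\psi(\{|w|>\rho\})$, with $\psi^{-1}$ in place of $\Phi$. I know of three approaches that reach the rest of $G$.

1. The original proof [2] starts from Miña-Díaz's asymptotic integral representation [6], which rests on Carleman's theorem and the expansion of the Bergman kernel. The error in that representation is bounded in terms of the unknown growth of $p_n$. The proof therefore runs a simultaneous induction on three statements over the regions $r(z)>\max(\mu,\rho^k)$.

2. Dragnev and Miña-Díaz [3] later expanded a primitive of $p_n$, for large $n$, in an infinite series generated recursively by two integral transforms. This yields an exact formula of the form (2) below, with $K_n=O(\tau^{2n})$ for each $\tau\in(\rho,1)$; see Dragnev, Miña-Díaz and Northington [4, Proposition 1.1]. As noted in [4], the theorem follows from that formula. This is the most direct earlier route I know, and its work lies in constructing and estimating the series.

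3. Miña-Díaz and Wennman [7] proved an analogue for a class of domains with corners, with error $O(1/n)$. They use the Bergman kernel to expand $p_n$ in a series of contour integrals, and bound the coefficients with Faber polynomial estimates of Stylianopoulos [8].

### What is new

The contribution of this paper is a direct proof of the exact formula, for every $n\ge0$ and with an explicit bound. Instead of constructing $K_n$ by successive approximation, we define it in one step from $p_n$. It is small because a vector in the unit ball whose inner product with a unit vector is nearly $1$ must be close to that unit vector.

Sections 2 and 3 contain the whole proof and use no result from the papers cited. Section 4 is not needed for the theorem. It sharpens the bound of [4] to $K_n=O(\rho^{2n})$, and gives a complete proof of the maximality of $\Sigma_1$, which is only outlined in [2].

Several ingredients are borrowed. Working with a primitive of $p_n$ and the shape of (2) come from [3, 4]. Inequality (7) is Carleman's device. The function $v$ below is the classical function of the second kind, whose analogue appears in the $\bar\partial$ approach to planar orthogonality (see [5]). Identity (6) is of area-theorem type, and [8] has related identities for Faber polynomials. The residue and Laurent series arguments of Section 3 follow [2], without the induction.

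## 2. The exact formula

For $z\in G$ put
$$R(z,w)=\frac{\varphi'(z)}{h(w)-\varphi(z)} .$$
As a function of $w$, it is meromorphic on $\mu<|w|\le1$. Its poles are exactly the solutions of (1), and it vanishes at the poles of $h$.

**Lemma.** *For every $n\ge0$ there is a function $K_n$, holomorphic on $\overline{\mathbb D}$, such that*
$$\frac{p_n(z)}{\sqrt{n+1}}=\frac1{2\pi i}\oint_{\mathbb T}R(z,w)\,w^n\bigl(1+K_n(w)\bigr)\,dw,\qquad z\in G, \tag{2}$$
*and*
$$|K_n(w)|\le\frac{\sqrt2\,\rho^{\,n+1}}{1-|w|^2},\qquad |w|<1. \tag{3}$$

**Proof.** We use Green's formula: for $D=G$ or $D=\mathbb D$, and $f,F$ holomorphic on $\overline D$,
$$\langle f,F'\rangle_D=\frac1{2\pi i}\oint_{\partial D}f\,\overline F\,dz .$$

Fix $n$ and let $P$ be a polynomial with $P'=p_n$. On $L$, the function $\overline P$ agrees with $\overline{P\bigl(\psi(1/\overline{\psi^{-1}(z)})\bigr)}$, which is holomorphic near $L$. Cauchy's formula in a thin band around $L$ therefore gives a decomposition
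$$\overline P=u+v\quad\text{on }L,$$
where $u$ is holomorphic on $\overline G$, $v$ is holomorphic on $\overline\Omega$, and $v(\infty)=0$. Define
$$g(w)=\overline{v\bigl(\psi(1/\overline w)\bigr)} .$$
Then $g$ is holomorphic on $\overline{\mathbb D}$, and
$$g\circ\psi^{-1}=P-\overline u\quad\text{on }L. \tag{4}$$
The functions $e_k(w)=\sqrt{k+1}\,w^k$, $k\ge 0$, are orthonormal on $\mathbb D$. We show that $g'$ reproduces $p_n$ and is close to $e_n$.

*Step 1: $g'$ reproduces $p_n$.* Fix $z\in G$ and let $C(\zeta)=\varphi'(z)/(\varphi(\zeta)-\varphi(z))$. Its only singularity in $\overline G$ is a simple pole at $z$ with residue $1$, so
$$p_n(z)=\frac1{2\pi i}\oint_L C\,dP .$$
Since $|\varphi|=1$ on $L$, the function $\overline C$ agrees there with $\overline{\varphi'(z)}\,\varphi/(1-\overline{\varphi(z)}\,\varphi)$, which is holomorphic on $\overline G$. Hence $\oint_L C\,d\overline u=\overline{\oint_L\overline C\,du}=0$. We may thus replace $P$ by $P-\overline u$, and (4) gives
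$$p_n(z)=\frac1{2\pi i}\oint_{\mathbb T}R(z,w)\,g'(w)\,dw. \tag{5}$$

*Step 2: $g'$ has norm at most $1$.* By Green's formula and (4),
$$\|g'\|_{\mathbb D}^2=\frac1{2\pi i}\oint_{\mathbb T}\overline g\,dg=\frac1{2\pi i}\oint_L(\overline P-u)\,d(P-\overline u).$$
The cross terms $\oint_L u\,dP$ and $\oint_L\overline P\,d\overline u=\overline{\oint_L P\,du}$ vanish by Cauchy's theorem. Also $\oint_L u\,d\overline u=-\oint_L\overline u\,du$. Applying Green's formula on $G$, we get
$$\|g'\|_{\mathbb D}^2=\|p_n\|_G^2-\|u'\|_G^2\le1. \tag{6}$$

*Step 3: the first term of $g'$ is nearly $e_n$.* For $j\ge0$, Green's formula and Cauchy's theorem give
$$\langle z^j,p_n\rangle_G=\frac1{2\pi i}\oint_L z^j\,\overline P\,dz=\frac1{2\pi i}\oint_L z^j\,v\,dz .$$
The left side is $0$ for $j<n$ and $1/\lambda_n$ for $j=n$. So $v(z)=\lambda_n^{-1}z^{-n-1}+O(z^{-n-2})$ at infinity. With $a=\lambda_nc^{n+1}$, this means $g(w)=w^{n+1}/a+O(w^{n+2})$ at $0$. Therefore
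$$g'=\sum_{k\ge n}\beta_ke_k,\qquad \beta_n=\frac{\sqrt{n+1}}{a}>0 .$$

The map $\psi$ sends the annulus $A=\{\rho<|w|<1\}$ injectively into $G$. The powers $w^j$, $j\in\mathbb Z$, are orthogonal on $A$, and $a$ is the coefficient of $w^n$ in the Laurent series of $(p_n\circ\psi)\psi'$. Hence
$$1\ge\|(p_n\circ\psi)\psi'\|_A^2\ge a^2\|w^n\|_A^2=\frac{1-\rho^{2n+2}}{\beta_n^2}. \tag{7}$$
In particular, $\beta_n\ge\sqrt{1-\rho^{2n+2}}\ge1-\rho^{2n+2}$.

*Step 4: conclusion.* By Steps 2 and 3,
$$\|g'-e_n\|_{\mathbb D}^2=\|g'\|_{\mathbb D}^2-2\beta_n+1\le2\rho^{2n+2}.$$
Thus $g'-e_n=\sum_{j\ge0}d_je_{n+j}$ with $\sum|d_j|^2\le2\rho^{2n+2}$. Define
$$K_n(w)=\frac{g'(w)}{e_n(w)}-1=\sum_{j\ge0}d_j\sqrt{\frac{n+j+1}{n+1}}\;w^j. \tag{8}$$
Then (5) is (2). The bound (3) follows from the Cauchy–Schwarz inequality, because $\frac{n+j+1}{n+1}\le j+1$ and $\sum_{j\ge0}(j+1)|w|^{2j}=(1-|w|^2)^{-2}$. ∎

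## 3. Proof of the theorem

**(a)** Let $z_0\in\Sigma_1$ and $\omega=\Phi(z_0)$. Choose $\mu<t<s<|\omega|$ so that $\omega$ is the only solution of $h(w)=\varphi(z_0)$ in $B=\{t\le|w|\le1\}$. Since $h'(\omega)\ne0$, there is an open disk $V\subset\{s<|w|<1\}$ about $\omega$ on which $h$ is holomorphic and injective.

The set $h(B\setminus V)$ is compact in the Riemann sphere, so $h(V)\setminus h(B\setminus V)$ is open. This open set contains $\varphi(z_0)$, and hence contains $\varphi(U)$ for some closed disk $U\subset G$ centered at $z_0$. For $z\in U$, the only solution of (1) in $B$ is then $(h|_V)^{-1}(\varphi(z))$, and it is simple. Thus $U\subset\Sigma_1$, and $\Phi=(h|_V)^{-1}\circ\varphi$ on $U$. This shows that $\Sigma_1$ is open and $\Phi$ is holomorphic.

For $z\in U$, the residue of $R(z,\cdot)$ at $\Phi(z)$ is $\varphi'(z)/h'(\Phi(z))=\Phi'(z)$. Moving the contour in (2) to $|w|=t$ gives
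$$\frac{p_n(z)}{\sqrt{n+1}}=\Phi'(z)\Phi(z)^n\bigl(1+K_n(\Phi(z))\bigr)+\frac1{2\pi i}\oint_{|w|=t}R(z,w)\,w^n\bigl(1+K_n(w)\bigr)\,dw .$$
The function $R$ is continuous, hence bounded, on $U\times\{|w|=t\}$, and $\Phi(U)$ is a compact subset of $\{s<|w|<1\}$. By (3), uniformly on $U$,
$$\frac{p_n(z)}{\sqrt{n+1}\,\Phi(z)^n}-\Phi'(z)=O(\rho^n)+O\bigl((t/s)^n\bigr).$$
Finitely many such disks cover $E$, which proves (a).

**(b)** Fix $z\in G$ and write $r=r(z)$. The function $R(z,\cdot)$ is holomorphic on $r<|w|\le1$, where it has the Laurent series
$$S(w)=\sum_{n\in\mathbb Z}b_nw^{-n-1},\qquad b_n=\frac1{2\pi i}\oint_{\mathbb T}R(z,w)\,w^n\,dw .$$
Let $r'=\limsup_{n\to+\infty}|b_n|^{1/n}$ be its inner radius of convergence, so that $r'\le r$. The function $\varphi(z)+\varphi'(z)/S$ continues $h$ meromorphically to $r'<|w|\le1$, and it omits the value $\varphi(z)$ there. Hence $\mu\le r'$, and (1) has no solution of modulus greater than $r'$. So $r\le r'$, and we have
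$$\limsup_{n\to\infty}|b_n|^{1/n}=r .$$

For each $t\in(r,1)$, formulas (2) and (3) give
$$\varepsilon_n:=\frac{p_n(z)}{\sqrt{n+1}}-b_n=\frac1{2\pi i}\oint_{|w|=t}R(z,w)\,w^nK_n(w)\,dw=O\bigl((\rho t)^n\bigr).$$
Letting $t\downarrow r$ yields $\limsup|\varepsilon_n|^{1/n}\le\rho r$. Either $\rho r<r$ or $r=0$, and in both cases $\limsup|b_n+\varepsilon_n|^{1/n}=r$. This proves (b). ∎

## 4. Two complements

### A sharper bound for $K_n$

If $\rho=0$, then $K_n=0$ by (3). Otherwise the following holds.

**Proposition 1.** *For every $n\ge0$, the function $K_n$ extends holomorphically to $|w|<1/\rho$, and there*
$$|K_n(w)|\le\frac{\rho^{2n+2}}{\sqrt{1-\rho^2}\,(1-\rho|w|)^2}.$$

**Proof.** Keep the notation of Section 2. By (6) and (7),
$$\|u'\|_G^2\le1-\beta_n^2\le\rho^{2n+2},\qquad |d_0|=1-\beta_n\le\rho^{2n+2}.$$
Let $k>n$. The Laurent series of $P\circ\psi$ has no term in $w^{k+1}$. Comparing Fourier coefficients in $g=P\circ\psi-\overline{u\circ\psi}$ on $\mathbb T$, we find that the coefficient of $w^{-k-1}$ in $u\circ\psi$ is $-\overline{\beta_k}/\sqrt{k+1}$. As in (7),
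$$\|u'\|_G^2\ge\|(u\circ\psi)'\|_A^2\ge(k+1)|\beta_k|^2\,\|w^{-k-2}\|_A^2=|\beta_k|^2\bigl(\rho^{-2k-2}-1\bigr).$$
Since $d_j=\beta_{n+j}$ for $j\ge1$, we obtain $|d_j|\le\rho^{2n+2+j}/\sqrt{1-\rho^2}$ for all $j\ge0$. Insert this in (8) and bound the square root by $j+1$. ∎

### Maximality of $\Sigma_1$

The next statement is [2, Theorem 2], where a proof is outlined by analogy with Ullman's work on Faber polynomials [9].

**Proposition 2.** *Every neighborhood of a point $z_0\in G\cap\partial\Sigma_1$ contains zeros of infinitely many $p_n$.*

**Proof.** Suppose that an open disk $U\subset G$ about $z_0$ contains no zeros of $p_n$ for all large $n$. For these $n$, the functions $\frac1n\log|p_n|$ are harmonic on $U$. They are locally uniformly bounded above, because $\|p_n\|_G=1$. By (a), and since $\Phi'\neq0$, they converge to $\log|\Phi|$ on the nonempty open set $U\cap\Sigma_1$. Harnack's compactness theorem and the identity principle show that they converge throughout $U$ to a harmonic function. By (b), this function is $\log r$.

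Hence $r=|F|$ for a zero-free holomorphic function $F$ on $U$. After multiplying $F$ by a unimodular constant, we have $F=\Phi$ on some disk in $U\cap\Sigma_1$. In particular $F$ is not constant, so $\mu<|F|<1$ by the minimum principle. The identity principle gives $h\circ F=\varphi$ on $U$. Thus $F(z_0)$ is a solution of (1) at $z_0$ of largest modulus, and it is simple because $\varphi'(z_0)\ne0$.

Let $\omega$ be any solution at $z_0$ of the same modulus. For $w$ near $\omega$, put $T(w)=F(\varphi^{-1}(h(w)))$. Then $h(T(w))=h(w)$ and
$$|T(w)|=r\bigl(\varphi^{-1}(h(w))\bigr)\ge|w|,$$
with equality at $\omega$. The maximum principle, applied to $w/T(w)$, gives $T(w)=\eta w$ for a constant $\eta$ with $|\eta|=1$. So $h(\eta w)=h(w)$ near $\omega$, and hence on all of $\mu<|w|\le1$. Since $h$ is injective on $\mathbb T$, we get $\eta=1$, and therefore $\omega=T(\omega)=F(z_0)$.

Thus $z_0\in\Sigma_1$. This is impossible, because $\Sigma_1$ is open and $z_0$ is on its boundary. ∎
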